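\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dv}{div}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
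\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\rig}{\mathrm{rig}}

\title{Integral canonical models of Shimura varieties\\ without $p$-adic Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bakker, Shankar and Tsimerman that every Shimura variety has an integral canonical model at all but finitely many places. Crystalline local systems and Frobenius structures play no role. The extension of morphisms in codimension two is deduced from the existence of a flat bundle containing an ample line bundle, together with the inequality $v_p(m!)\le m/(p-1)$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The starting point of this paper is a question about the recent construction of integral models for exceptional Shimura varieties:
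\vskip1em
\textit{Spread a Shimura variety out over the integers of its reflex field. How much of its structure is needed to see that the result is canonical at almost all places?}
\vskip1em

Following Milne \cite{Mil92} and Moonen \cite{Moo}, a smooth model is called canonical if it satisfies a N\'eron-type extension property. Such models were constructed at hyperspecial level by Kottwitz \cite{Kot} in the PEL case and by Kisin \cite{Kis} in the abelian type case. In those cases the extension property comes from purity theorems for abelian schemes. Bakker, Shankar and Tsimerman \cite{BST} treated all Shimura varieties at large primes, using integral $p$-adic Hodge theory as a substitute for the missing abelian scheme. We show that the de Rham bundle, with its connection and one ample line subbundle, is already enough of a substitute.

\subsection{The extension property}

Let $S=S_K(G,X)$ be a Shimura variety over its reflex field $E$. As in \cite[\S5.1]{BST}, the level $K$ is neat. Fix a faithful representation $V$ of $G^{\ad}$. For each prime $\ell$, the tower of level structures at $\ell$ defines on each component of $S$ a homomorphism $\rho_\ell$ from the \'etale fundamental group to $G^{\ad}(\Q_\ell)$, and so a local system $\V_\ell$ with fiber $V\otimes\Q_\ell$. Let $v$ be a place of $E$ above $p$.

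\begin{definition}[{\cite[Definition 1.2]{BST}}]
A model $\cS/\cO_v$ of $S$ has the \emph{extension property} if the following holds. Whenever $\cT/\cO_v$ is smooth, $f:\cT_{E_v}\to S_{E_v}$ is a morphism, and $f^*\V_\ell$ extends to a local system on $\cT$ for some $\ell\ne p$, the morphism $f$ extends to $\cT\to\cS$.
\end{definition}

A \emph{log smooth compactification} of $\cS$ is a proper $\cO_v$-scheme $\bar\cS$ with a divisor $\cD$, such that $\cS=\bar\cS\setminus\cD$ and the pair is \'etale locally an affine space over $\cO_v$ with a union of coordinate hyperplanes.

\subsection{Main results}

We prove the main theorem of \cite{BST}.

\begin{theorem}[{\cite[Theorem 1.3]{BST}}]\label{thm:main}
For all but finitely many finite places $v$ of $E$, there is a smooth model $\cS/\cO_v$ of $S$ with the following properties.
\begin{enumerate}
\item $\cS$ has a log smooth compactification, and $\V_\ell$ extends to $\cS$ for every $\ell\neq p$.
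\item $\cS$ has the extension property.
\item Let $\cS'/\cO_v$ be any smooth model which has a log smooth compactification and to which $\V_\ell$ extends for some $\ell\ne p$. Then the identity of the generic fiber extends to an isomorphism $\cS'\cong\cS$.
\end{enumerate}
\end{theorem}

The new ingredient is the following criterion. By a \emph{flat bundle} we mean a vector bundle with an integrable connection. No nilpotence or convergence is assumed.

\begin{theorem}\label{thm:criterion}
Let $\cO$ be the ring of integers of a finite unramified extension of $\Q_p$. Let $\cS/\cO$ be smooth and quasiprojective, and suppose given:
\begin{enumerate}
\item a flat bundle $(M,\nabla)$ on $\cS$ and a very ample line subbundle $L\subset M$;
\item an integer $c\geq 1$ such that $M^\vee\otimes L^c$ is globally generated.
\end{enumerate}
Assume $p>c+1$. Let $\cT/\cO$ be smooth and let $f$ be a morphism from the generic fiber of $\cT$ to that of $\cS$. If the closure in $\cT\times\cS$ of the graph of $f$ is proper over $\cT$, then $f$ extends to $\cT\to\cS$.
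\end{theorem}

The subbundle $L$ is not required to be preserved by $\nabla$. Both hypotheses spread out from characteristic zero with $c$ independent of $p$. For a Shimura variety, $L$ will be a power of the canonical bundle.

\subsection{An outline of the proof}

There are three steps.
\begin{enumerate}
\item The monodromy of $\V_\ell$ keeps the closure of the graph of $f$ away from the boundary. Theorem \ref{thm:criterion} therefore applies.
\item In Theorem \ref{thm:criterion}, indeterminacy of $f$ at a point $x$ is detected on a smooth relative curve through $x$. Resolve $f$ on that curve by blowing up, and let $d$ be the total degree of $L$ on the exceptional curves. Take a generator $e$ of $f^*L$ on a punctured neighborhood of $x$. By intersection theory, its value along a section through $x$ has denominator \emph{at least} $p^d$.
\item Now regard $e$ as a section of $f^*M$. A flat bundle is a crystal, so it can be transported to a different lift of the special fiber of the blow-up. We choose a lift in which the exceptional curves themselves lift to characteristic zero. There $e$ becomes horizontal along a tree of projective lines, and Taylor's formula shows that its denominator is \emph{at most} $p^{cd/(p-1)}$. Hence $d=0$.
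\end{enumerate}

\subsection{Comparison with past work}

The closest earlier work is \cite{BST}, and we keep its framework. The models are obtained by spreading out, the boundary is controlled by monodromy, and the main point is that an ample Hodge line bundle has degree zero on the exceptional curves of a surface. Our boundary argument is a version of the argument of \cite[Theorem 4.4]{PST} which is used there. Like \cite{BST}, we quote Klevdal--Patrikis \cite{KP} for the fact that a single spread-out model carries all the $\V_\ell$.

The difference lies in the main point. The proof in \cite[\S3]{BST} starts from the crystallinity of $\V_p$, which rests on work of Esnault--Groechenig \cite[Theorem 7.1]{PST}. It then uses Faltings' Fontaine--Laffaille modules over both smooth and ramified bases, the Liu--Zhu correspondence, the pointwise criterion for crystallinity of Guo--Yang, and a theorem of Hokaj. Higher-dimensional sources are reached by deformation theory and Artin approximation. Madapusi and Youcis \cite{MY} have since given an independent proof of canonicity, through the theory of apertures and a generalization of Tate's full faithfulness theorem. Their method also yields a mapping property for normal sources. None of these tools is used here. On the other hand, we do not reprove the further results of those papers, such as the existence of CM lifts.

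The devices in step (3) are classical. That a flat bundle is a crystal is due to Grothendieck and Berthelot \cite{BO}. Our estimate on Taylor coefficients is the one behind the radius of convergence $|p|^{1/(p-1)}$ for $p$-adic differential equations \cite{DGS}. Treating $p$ as the value of a variable and transporting to the value $0$ is familiar from Hyodo--Kato theory \cite{HK}, especially in the geometric form given to it by Coleman--Iovita \cite{CI}. We have not seen these devices combined as in Theorem \ref{thm:estimate}. Some restriction on ramification is unavoidable in results of this kind, by the examples of Raynaud--Ogus--Gabber and Vasiu--Zink \cite{VZ}.

\subsection{Outline}

Section \ref{sec:boundary} treats the boundary. Section \ref{sec:codim2} proves the upper bound on denominators, and Section \ref{sec:criterion} deduces Theorem \ref{thm:criterion} from it. Section \ref{sec:existence} proves Theorem \ref{thm:main}.

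\subsection{Notation}

We write $k=\overline{\mathbb F}_p$ and $W=W(k)$. Script letters denote schemes over $W$ or over a ring of integers, and a subscript $0$ denotes the special fiber. A hat denotes $p$-adic completion, and the superscript $\rig$ denotes the rigid generic fiber. Models are flat, separated and of finite type. Subbundles are locally direct summands.

Let $N$ be a vector bundle on a scheme or formal scheme over $W$, let $e$ be a section of $N[1/p]$, and let $a$ be a $W$-point. We put
\[
\val_a(e)=\sup\{j\in\Z : a^*e\in p^j\,a^*N\}.
\]

\section{Monodromy and the boundary}\label{sec:boundary}

In this section $E_v/\Q_p$ is unramified, and $\cS/\cO_v$ is any model of the Shimura variety $S$ with a log smooth compactification $(\bar\cS,\cD)$. We fix $\ell\neq p$ and assume that $\V_\ell$ extends to $\cS$.

\begin{lemma}\label{lem:boundary}
Let $F/E_v$ be finite and let $a\in S(F)$. If $a^*\V_\ell$ is unramified, then $a\in\cS(\cO_F)$.
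\end{lemma}

\begin{proof}
By properness $a\in\bar\cS(\cO_F)$. Suppose that its reduction lies on $\cD$. The completed strict henselization of $\bar\cS$ at that point is $B=W[[z_1,\dots,z_n]]$, where the $z_i$ are \'etale coordinates and $\cD$ is given by $z_1\cdots z_r=0$ with $r\ge1$. For $i\le r$, let $m_i\geq1$ be the normalized valuation of $z_i(a)$.

The generic points of $\cD$ have characteristic zero, so ramification along $\cD$ is always tame. By Abhyankar's lemma \cite[XIII, 5.2--5.3]{SGA1}, Kummer theory therefore gives
\[
\pi_1\bigl(\Spec B[1/z_1\cdots z_r]\bigr)=I^r,\qquad I=\varprojlim_{p\nmid j}\mu_j .
\]
The inertia group of $F$ maps onto $J=\{(\gamma^{m_1},\dots,\gamma^{m_r}):\gamma\in I\}$. Thus $J$ acts trivially on $\V_\ell$.

Embed $W[1/p]$ in $\bbC$ over $E$. Extend this to $B\to\bbC[[q]]$ by sending $z_i$ to $q^{m_i}$ for $i\le r$ and to $0$ for $i>r$. The Galois group of $\bbC((q))$ also has image $J$. Since the $z_i$ are \'etale coordinates, this formal arc is the expansion of a holomorphic map $\alpha:\Delta\to\bar\cS(\bbC)$ from a small disc. It sends $0$ to the boundary and $\Delta^*$ into $S(\bbC)$, and $\V_\ell$ has trivial monodromy on $\Delta^*$.

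The component of $S(\bbC)$ containing $\alpha(\Delta^*)$ is the quotient of a Hermitian symmetric domain $X^+$ by a subgroup of $G^{\ad}(\Q)$ acting freely. As $V$ is faithful, $\alpha|_{\Delta^*}$ lifts to $X^+$. In its Harish-Chandra realization, $X^+$ is the open unit ball of a norm on $\bbC^n$ \cite{Wolf}. The lift therefore extends holomorphically over $0$, and by the maximum principle its value there lies in $X^+$. So $\alpha(0)\in S(\bbC)$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:proper}
Let $\cT/\cO_v$ be smooth, and let $f:\cT_{E_v}\to S_{E_v}$ be a morphism such that $f^*\V_\ell$ extends to $\cT$. Then the closure of the graph of $f$ in $\cT\times\cS$ is proper over $\cT$.
\end{corollary}

\begin{proof}
We may assume that $\cT$ is affine. It suffices to show that the closure $\bar\Gamma$ of the graph in $\cT\times\bar\cS$ does not meet $\cT\times\cD$. The generic fiber of $\bar\Gamma$ is the graph itself. Since $\bar\Gamma$ is flat, each closed point of its special fiber is the reduction of a point $(\tau,a)\in\bar\Gamma(\cO_F)$ with $F/E_v$ finite. Then $a^*\V_\ell=\tau^*f^*\V_\ell$ is unramified, so $a\in\cS(\cO_F)$ by Lemma \ref{lem:boundary}.
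\end{proof}

\section{Denominators in codimension 2}\label{sec:codim2}

In this section $p$ is odd, $\cS$ is any smooth $W$-scheme, and $(M,\nabla)$ is a flat bundle on $\cS$.

Let $\cC=\Spec R$ be a connected smooth relative curve over $W$ such that $R/p$ is a domain. Let $t\in R$ be an \'etale coordinate with $R/t=W$, and let $x$ be the point $p=t=0$. Let $\cC'\to\cC$ be a composition of $n\ge1$ blow-ups at closed points above $x$. Denote the exceptional curves by $Z_1,\dots,Z_n\cong\bbP^1_k$, and the lift of the section $t=0$ by $P\in\cC'(W)$. We regard $\cC\setminus x$ as an open subscheme of $\cC'$.

\begin{theorem}\label{thm:estimate}
Let $g:\cC'\to\cS$ be a $W$-morphism. Suppose that every line subbundle of $g^*M|_{Z_i}$ has degree at most $\mu_i$, where $\mu_i\geq0$. Then every section $e$ of $g^*M$ over $\cC\setminus x$ satisfies
\[
\val_P(e)\ \geq\ -\frac{\mu_1+\dots+\mu_n}{p-1}.
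\]
\end{theorem}

\subsection{Flat bundles}

\subsubsection{Pullback along maps modulo $p$}\label{sec:crystal}

Let $\fY$ be a flat $p$-adic formal scheme of finite type over $W$, and let $h:\fY_0\to\cS_0$ be a $k$-morphism. Since $\cS$ is smooth, $h$ lifts locally to $\fY$. For two lifts $\alpha,\beta$ and \'etale coordinates $z$ on $\cS$, Taylor's formula
\[
\alpha^*m\longmapsto\sum_I\frac{(\alpha^*z-\beta^*z)^I}{I!}\,\beta^*\bigl(\nabla_{\partial/\partial z}^I\,m\bigr)
\]
defines an isomorphism $\alpha^*M\to\beta^*M$. The series converges because $p^{|I|}/I!$ is $p$-integral and, $p$ being odd, tends to zero. These isomorphisms are horizontal, do not depend on $z$, and satisfy the cocycle condition \cite[\S4]{BO}. The local pullbacks therefore glue to a flat bundle $M_h$ on $\fY$.

By construction, $M_h$ is compatible with pullback in $\fY$, and it equals $\alpha^*M$ whenever $h$ has a global lift $\alpha$. In particular, if $h$ factors through a $k$-point, then $M_h$ is a trivial bundle with the trivial connection.

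\subsubsection{The projective line}

The factor $p-1$ in Theorem \ref{thm:estimate} comes from the next lemma. By formal GAGA, it makes no difference whether we work on $\bbP^1_W$ or on its completion.

\begin{lemma}\label{lem:line}
Let $N$ be a flat bundle on $\bbP^1_W$ such that every line subbundle of $N/pN$ has degree at most $\mu$. For every global section $e$ of $N[1/p]$ and all $a,b\in\bbP^1(W)$,
\[
\val_b(e)\geq\val_a(e)-\frac{\mu}{p-1}.
\]
\end{lemma}

\begin{proof}
A flat bundle on $\bbP^1$ in characteristic zero is trivial, with the trivial connection. So $e$ is horizontal. We may assume $e\neq0$, and scale it by a power of $p$ so that it is integral and nonzero modulo $p$. Then $\val_b(e)\geq0$.

Let $m$ be the order of vanishing of $e \bmod p$ at the reduction of $a$. The line subbundle of $N/pN$ generically spanned by $e$ has degree at least $m$, so $m\le\mu$. Choose a local frame of $N$ and a coordinate $z$ vanishing along $a$, and expand $e=\sum_j e_jz^j$. Then $e_m\not\equiv0 \pmod p$. Horizontality says that $de/dz=\Theta e$ for a matrix $\Theta$ over $W[[z]]$. Differentiating repeatedly gives $d^me/dz^m=\Theta_me$, with $\Theta_m$ again a matrix over $W[[z]]$. At $z=0$ this reads
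\[
m!\,e_m=\Theta_m(0)\,e_0 .
\]
Since $e_0=a^*e$, we obtain $\val_a(e)\le v_p(m!)\le\mu/(p-1)$.
\end{proof}

\subsubsection{Blow-ups in characteristic zero}

\begin{lemma}\label{lem:descent}
Let $Q$ be a smooth rigid surface over $W[1/p]$, and let $\pi:Y\to Q$ be a composition of blow-ups at points. Every flat bundle $N'$ on $Y$ is the pullback of a flat bundle on $Q$.
\end{lemma}

\begin{proof}
The coherent sheaf $N=(\pi_*N')^{\vee\vee}$ is reflexive on a smooth surface, so it is locally free. It has a connection outside finitely many points, and the connection extends over them by normality. The identification of $\pi^*N$ with $N'$ away from the exceptional curves is horizontal and is meromorphic along those curves. The same holds for its inverse. But in characteristic zero a horizontal meromorphic section of a flat bundle has no poles, since differentiating transversally to a pole raises its order. Hence $\pi^*N\cong N'$.
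\end{proof}

\subsection{Proof of Theorem \ref{thm:estimate}}

\emph{Step 1: lifting the exceptional curves.}
View $\cC$ as the divisor $s=p$ in $\cC\times\A^1_s$, and let $o$ be the $W$-point $s=t=0$. We claim that there is a composition
\[
\cB\to\cC\times\A^1_s
\]
of $n$ blow-ups along $W$-points above $o$, with the following properties. The divisor $s=p$ in $\cB$ is $\cC'$. The exceptional curves $\cZ_i\cong\bbP^1_W$ have special fibers $Z_i$, and they form a tree in which adjacent curves cross transversally at a $W$-point.

We construct $\cB$ one blow-up at a time, starting with the center $o$. Each later center $y$ in the construction of $\cC'$ lies on one or two of the curves $\cZ_i$ already constructed. Lift it to a $W$-point $\sigma$ of that curve, or to the crossing point if there are two, and blow up $\sigma$. The ambient scheme remains smooth over $W$, and the exceptional curves remain a tree as described.

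It remains to identify the divisor $s=p$ after each blow-up. Let $\mathcal I$ be the ideal of the center $\sigma$ and let $y$ be its closed point. Since $s$ vanishes on $\sigma$, the function $s-p$ acts as $-p$ on the free $W$-modules $\mathcal I^j/\mathcal I^{j+1}$. So $s-p$ cuts out the reduced point $y$ on $\sigma$, and it is a nonzerodivisor modulo each $\mathcal I^j$. The Rees algebra of $\mathcal I$ therefore restricts on $s=p$ to the Rees algebra of the ideal of $y$. This proves the claim.

\medskip\noindent
\emph{Step 2: a family of lifts of $\cC'_0$.}
Put
\[
\cY=\{s=pu\}\subset\cB\times\A^1_u,\qquad \pi:\cY\to\cC\times\A^1_u .
\]
As $s$ is a nonzerodivisor on $\cB_0$, the scheme $\cY$ is flat over $W$. Its fiber over $u=1$ is $\cC'$, and $\cY_0=\cC'_0\times\A^1_u$. The map $\pi$ is proper and is an isomorphism where $t$ is invertible. After inverting $p$, it is a composition of blow-ups at points above $t=u=0$. We will use the following curves in $\cY$:
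\begin{itemize}
\item the curves $\cZ_i$, placed in the fiber $u=0$;
\item the strict transform $\cH\cong\cC$ of $\{s=0\}$, also placed in the fiber $u=0$;
\item the preimage $\cA\cong\A^1_u$ of the strict transform of the axis $\{t=0\}\cong\A^1_s$.
\end{itemize}
Let $a$ be the $W$-point $t=0$ of $\cH$, and let $b$ be the $W$-point $u=0$ of $\cA$. Both lie on the tree $\bigcup\cZ_i$. The point $u=1$ of $\cA$ is $P$.

Let $h:\cY_0\to\cC'_0\to\cS_0$ be the projection followed by $g$, and let $\bbM=M_h$ be the flat bundle on $\hat\cY$ given by \S\ref{sec:crystal}. Its restriction to $u=1$ is the completion of $g^*M$. Set
\[
A=\hat R\langle u\rangle[1/p],\qquad Q=\Sp A .
\]
Since $\pi$ is proper, $\hat\cY^{\rig}$ is the full preimage of $Q$ in the analytification of $\cY[1/p]$. It is thus an iterated blow-up of $Q$ above $t=u=0$. By Lemma \ref{lem:descent}, we have $\bbM^{\rig}=\pi^*N$ for a finite projective $A$-module $N$ with connection.

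\medskip\noindent
\emph{Step 3: transporting $e$.}
We show that there is $\tilde e\in N$ with $\nabla_{\partial/\partial u}\tilde e=0$ and $\tilde e|_{u=1}=e$, whose restriction to $\hat\cH$ is integral.

Let $R'$ be the $p$-adic completion of $R[1/t]$, and let $A'=R'\langle u\rangle[1/p]$. Because $R/p\to R'/p$ is injective, we have $\hat R\subset R'$ and
\begin{equation}\label{eq:gauss}
\hat R[1/p]\cap R'=\hat R .
\end{equation}
On the open formal subscheme $\Spf R'\langle u\rangle$ of $\hat\cY$, the map $h$ is lifted by the projection to $\Spf R'$ followed by $g$. So $\bbM$ is there the pullback of $g^*M$ along this projection. Pulling back $e$ gives an integral section $\tilde e$ of $\bbM$ over $\Spf R'\langle u\rangle$. We view it as an element of $N\otimes_AA'$. It is killed by $\nabla_{\partial/\partial u}$ and agrees with $e$ at $u=1$.

To see that $\tilde e\in N$, write $N$ as a direct summand of $A^r$. The map $\partial/\partial u-\nabla_{\partial/\partial u}:N\to A^r$ is $A$-linear, so it is the restriction of a matrix $\Theta$ over $A$. Thus $\partial\tilde e/\partial u=\Theta\tilde e$. Expand
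\[
\tilde e=\sum_j e_j(u-1)^j,\qquad \Theta=\sum_j\Theta_j(u-1)^j ,
\]
where the $e_j\in R'[1/p]^r$ tend to zero and the $\Theta_j$ have entries in $\hat R[1/p]$. Then
\[
(j+1)\,e_{j+1}=\sum_{i=0}^j\Theta_i\,e_{j-i}.
\]
Now $e_0=e$ is defined on the whole generic fiber of $\cC$, so it lies in $\hat R[1/p]^r$. By induction so does every $e_j$. By \eqref{eq:gauss}, the $e_j$ tend to zero in $\hat R[1/p]^r$. Hence $\tilde e\in A^r\cap(N\otimes_AA')=N$.

We may therefore regard $\tilde e$ as a section of $\bbM[1/p]$ over all of $\hat\cY$. Its restriction to $\hat\cH\cong\Spf\hat R$ is integral over $\Spf R'$, so it is integral by \eqref{eq:gauss}.

\medskip\noindent
\emph{Step 4: from $a$ to $P$.}
By Step 3, $\val_a(\tilde e)\geq0$. Join $a$ to $b$ by a chain of distinct curves $\cZ_i$. The flat bundle $\bbM|_{\hat\cZ_i}$ reduces modulo $p$ to $g^*M|_{Z_i}$. Applying Lemma \ref{lem:line} on each curve of the chain gives
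\[
\val_b(\tilde e)\geq-\frac{\mu_1+\dots+\mu_n}{p-1}.
\]
Finally, $h$ maps $\cA_0$ to a single $k$-point, so $\bbM|_{\hat\cA}$ is trivial with the trivial connection. Since $\pi$ identifies $\cA$ with the $u$-axis, $\tilde e$ is horizontal along $\cA$, hence constant. Therefore $\val_P(e)=\val_P(\tilde e)=\val_b(\tilde e)$. \qed

\section{A criterion for extending morphisms}\label{sec:criterion}

In this section we prove Theorem \ref{thm:criterion}. Let $\Gamma$ be the closure of the graph of $f$. The conclusion says that $\Gamma\to\cT$ is an isomorphism. This can be checked after the faithfully flat base change $\cO\to W$, which commutes with forming $\Gamma$. So we assume that $\cS$, $M$, $L$ and $\cT$ are over $W$. Note that $p$ is odd, as $p>c+1$.

\subsection{Relative curves}

\begin{lemma}\label{lem:generator}
Let $\cC'\to\cC$, $x$ and $P$ be as in Section \ref{sec:codim2}, and let $g:\cC'\to\cS$ be a $W$-morphism. If $e$ generates $g^*L$ over $\cC\setminus x$, then $\val_P(e)=0$.
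\end{lemma}

\begin{proof}
As $L$ is a subbundle of $M$, the number $\val_P(e)$ is the same whether computed in $g^*L$ or in $g^*M$. Put $d_i=\deg g^*L|_{Z_i}\geq0$.

View $e$ as a rational section of $g^*L$ on the regular surface $\cC'$. Its divisor $D$ is supported on $\bigcup Z_i$, with $D\cdot Z_i=d_i$ and $D\cdot P=\val_P(e)$. Also $\dv(t)=P+\sum m_iZ_i$ with all $m_i\geq1$. A principal divisor has degree zero on each $Z_i$, so $D\cdot\dv(t)=0$. That is,
\[
\val_P(e)=-\sum m_id_i\ \le\ -\sum d_i .
\]
If $\Lambda$ is a line subbundle of $g^*M|_{Z_i}$, then $\Lambda^{-1}\otimes g^*L^c|_{Z_i}$ is a quotient of a globally generated bundle. So $\deg\Lambda\le cd_i$, and Theorem \ref{thm:estimate} gives
\[
\val_P(e)\ \geq\ -\frac{c}{p-1}\sum d_i .
\]
Since $c<p-1$, all the $d_i$ vanish, and so does $\val_P(e)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

Let $\Sigma\subset\cT_0$ be the complement of the largest open subscheme of $\cT$ to which $f$ extends as a morphism to $\cS$. Since $\Gamma\to\cT$ is proper and $\cT$ is regular, $\Sigma$ has codimension at least $2$ in $\cT$. Suppose that it contains a closed point $x$.

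The line bundle $f^*L$ on $\cT\setminus\Sigma$ extends to $\cT$ by regularity. After shrinking $\cT$ around $x$, it therefore has a generator $e$ over $\cT\setminus\Sigma$. Let $\xi_0,\dots,\xi_r$ be sections of $L$ defining an immersion $\cS\to\bbP^r_W$, and write $f^*\xi_j=f_je$. By normality the $f_j$ extend to functions on $\cT$. We claim that $f_j(x)\neq0$ for some $j$.

Shrinking again, choose an \'etale map $\cT\to\A^m_W$ sending $x$ to the origin of $\A^m_k$. The image of $\Sigma$ lies in a hypersurface of $\A^m_k$. Choose a line $\A^1_t\subset\A^m_W$ through the origin whose reduction is not contained in that hypersurface. Let $\cC$ be a small affine neighborhood of $x$ in the preimage of this line. Then $(\cC,t,x)$ is as in Section \ref{sec:codim2}, and $\cC$ meets $\Sigma$ only at $x$.

The graph of $f$ gives a section over $\cC\setminus x$ of the proper morphism $\Gamma\times_\cT\cC\to\cC$. By elimination of indeterminacy on regular surfaces \cite[Tags 0AHI, 0C5H]{Stacks}, this section becomes a morphism on some iterated blow-up $\cC'\to\cC$ at closed points above $x$. We may assume that there is at least one blow-up. We obtain $g:\cC'\to\cS$ extending $f|_{\cC\setminus x}$. By Lemma \ref{lem:generator}, $P^*e$ generates $P^*g^*L$. So does one of the sections $P^*g^*\xi_j=f_j(P)\,P^*e$. For that $j$, the value $f_j(P)\in W$ is a unit, which proves the claim.

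After shrinking $\cT$ once more, $(f_0:\dots:f_r)$ is a morphism $\cT\to\bbP^r_W$ extending $f$. Being proper over $\cT$, the scheme $\Gamma$ is closed in $\cT\times\bbP^r_W$, so it equals the graph of this morphism. The morphism therefore lands in $\cS$, contradicting $x\in\Sigma$. \qed

\section{Existence and uniqueness of integral canonical models}\label{sec:existence}

We return to the Shimura variety $S=S_K(G,X)$ over $E$.

\subsection{Spreading out}\label{sec:spread}

The representation $\mathfrak g=\operatorname{Lie}G^{\ad}$ defines a variation of Hodge structures on $S(\bbC)$ with Hodge types $(-1,1)$, $(0,0)$, $(1,-1)$. The underlying filtered flat bundle $\mathfrak g_{\mathrm{dR}}$ is algebraic and defined over $E$ \cite[III, \S\S4--5]{Mil90}. The quotient $\mathfrak g_{\mathrm{dR}}/F^0$ is the tangent bundle, so the Killing form identifies $F^1$ with $\Omega^1_S$. Thus the canonical bundle $\omega_S$ is a line subbundle of $\bigwedge^{\dim S}\mathfrak g_{\mathrm{dR}}$. It is ample by Baily--Borel \cite{BB}. Put
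\[
L=\omega_S^{\otimes m}\ \subset\ M=\Bigl(\textstyle\bigwedge^{\dim S}\mathfrak g_{\mathrm{dR}}\Bigr)^{\otimes m},
\]
with $m$ chosen so that $L$ is very ample. Choose $c\ge1$ such that $M^\vee\otimes L^c$ is globally generated. Choose also a smooth projective compactification of $S$ with normal crossings boundary.

For a suitable integer $N$, all of this spreads out over $\cO_E[1/N]$. We obtain a smooth model $\cS$ with a log smooth compactification, a flat bundle $M$, and a very ample line subbundle $L$, such that $M^\vee\otimes L^c$ is globally generated. We take $N$ to be divisible by the discriminant of $E$ and by all primes $p\le c+1$.

To spread out all the $\V_\ell$ at once we use the following result.

\begin{theorem}[{Klevdal--Patrikis \cite[Theorem 1.3(1)]{KP}}]\label{thm:KP}
Suppose that $G$ is adjoint, $\Q$-simple and of real rank at least $2$, and that $K$ is neat. Then each geometric component of $S$, with field of definition $E'$, has a model $\cS'$ over some $\cO_{E'}[1/N']$ such that $\rho_\ell$ factors through $\pi_1(\cS'[1/\ell])$ for every $\ell$.
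\end{theorem}

\begin{corollary}\label{cor:lisse}
For arbitrary $(G,X)$, after enlarging $N$, the local system $\V_\ell$ extends to $\cS[1/\ell]$ for every $\ell$.
\end{corollary}

\begin{proof}
Morphisms and finite \'etale covers spread out. So the assertion about the family $(\rho_\ell)$ does not depend on the model, is preserved by pullback, and may be checked on the components of a finite \'etale cover. In particular we may shrink $K$ and enlarge the ground field. The components of $\rho_\ell$ in the $\Q$-simple factors of $G^{\ad}$ are then pulled back from Shimura varieties of neat level for those factors. So we may assume that $G$ is adjoint and $\Q$-simple.

If the real rank is at least $2$, apply Theorem \ref{thm:KP}. If it is $1$, then $X^+$ is a ball and $G$ is of type $A$. By \cite[2.3.10]{Del}, $(G,X)$ is then the adjoint datum of a datum of Hodge type. Up to Hecke translation, which only conjugates the $\rho_\ell$, each component of $S$ has a finite \'etale cover by a component of a Shimura variety for the latter datum. On that cover, $\rho_\ell$ factors through the monodromy of the $\ell$-adic Tate module of an abelian scheme. Spreading out this one abelian scheme treats all $\ell$ simultaneously.
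\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $v\nmid N$, and write $\cS$ for the base change to $\cO_v$ of the model of \S\ref{sec:spread}. Then $E_v/\Q_p$ is unramified and $p>c+1$. Part (1) holds by construction and Corollary \ref{cor:lisse}. Part (2) follows from Corollary \ref{cor:proper} and Theorem \ref{thm:criterion}.

Let $\cS'$ be as in part (3). By part (2), the identity of the generic fiber extends to a morphism $\phi:\cS'\to\cS$. Now apply Corollary \ref{cor:proper} to the identity in the other direction, with source $\cS$ and target $\cS'$. The closure of the graph in question is the transposed graph of $\phi$. Hence $\phi$ is proper.

By Zariski's main theorem, $\phi$ has connected fibers and is an isomorphism over the complement of a closed subset of codimension at least $2$. The preimage of a connected component of $\cS_0$ is therefore a connected component of $\cS'_0$, and it is irreducible by smoothness. It follows that $\phi$ is a local isomorphism at every generic point of $\cS'_0$. The Jacobian determinant of $\phi$ is thus a unit in codimension one on $\cS'$, and so it is a unit everywhere. Being \'etale, proper and birational, $\phi$ is an isomorphism. \qed

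\end{document}
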